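\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gp}{\mathcal G}
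\newcommand{\onto}{\twoheadrightarrow}

\title{\LARGE\sffamily\bfseries
Finite Generation of Random Profinite Groups\\ by Counting Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pagano and Shusterman showed that a random profinite group is almost surely
topologically finitely generated if its moments grow at most polynomially in the
order of the target and of its Schur multiplier. We give a short proof of their
theorem. A group that needs more than $m$ generators inherits, from the free
group of rank $m$, a very large number of epimorphisms onto some member of a
sparse family of finite groups, and Markov's inequality shows that this is rare.
We need neither the structure theory of crowns nor the formulas for the rank of a
crown power. About finite simple groups we use only that almost simple groups are
$3$-generated and that Schur multipliers are small.
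\end{abstract}

\section{Introduction}

Random profinite groups are used to model Galois groups of maximal unramified
extensions, as well as profinite completions of $3$-manifold groups. Liu--Wood
\cite{LW} and Sawin--Wood \cite{SW} constructed two such models and asked whether
the resulting groups are topologically finitely generated. Pagano and Shusterman
\cite{PS} answered both questions with a criterion that involves only moments.

Write $d(\Gp)$ for the least number of topological generators of a profinite
group $\Gp$. For a finite group $H$, let $\nu_H(\Gp)$ be the number of continuous
epimorphisms $\Gp\onto H$, and put $h(H)=|H_2(H,\Z)|$. Following \cite{PS}, a
probability space $(\Omega,\mathcal B,\mu)$ of profinite groups is \emph{decent}
if every $\nu_H$ is measurable and there are constants $M\geq1$ and
$\alpha,\delta\geq0$ with
\begin{equation}\label{eq:decent}
\int_\Omega\nu_H\,d\mu\leq M\,|H|^\alpha\,h(H)^\delta
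\qquad\text{for every finite group }H.
\end{equation}
Both models are decent \cite[Section 4]{PS}. The purpose of this paper is to give
a simpler proof of the criterion.

\begin{theorem}[{Pagano--Shusterman \cite[Theorem 1.1]{PS}}]\label{thm:main}
In a decent space $(\Omega,\mathcal B,\mu)$, the set
$\{\Gp\in\Omega:d(\Gp)<\infty\}$ belongs to $\mathcal B$ and has measure $1$.
\end{theorem}

The proof in \cite{PS} identifies a minimal quotient of large rank as a crown
power, by the structure theorem of Dalla Volta--Lucchini \cite{DVL98}. It bounds
the multiplicity of this power from below using their rank formula, the
cohomology bound of Guralnick--Hoffman \cite{GH} and the lifting theorem of
Lucchini--Thakkar \cite{LT}. Multiplicity is then converted into automorphisms or
epimorphisms, and abelian and nonabelian crowns are summed by separate estimates.
The later work of Shusterman--Zimmerman \cite{SZ}, on groups with an action of a
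finite group, also goes through crown theory.

We use none of these four results, nor the theorem of Lucchini--Menegazzo
\cite{LMe} on generators of monolithic groups. The classification of finite
simple groups enters only through two standard facts about a nonabelian finite
simple group $S$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} If $S\leq T\leq\Aut(S)$, then $d(T)\leq3$ \cite{DVL95}. In
particular $d(S)\leq3$, and so $|\Aut(S)|\leq|S|^3$.
\item\label{S2} $h(S)\leq|S|$, by the table of Schur multipliers \cite{Atlas}.
\end{enumerate}
Some input like \ref{S1} is unavoidable; see Remark \ref{rem:cfsg}. Everything
else that we quote is textbook group theory.

\subsection{Method of proof}

Suppose that $A$ is a minimal normal subgroup of a finite group $H$, and that
$H/A$ is $m$-generated while $H$ is not. We write $H$ as a fibre product
$H/A\times_KL$, where $L$ has $A$ as its only minimal normal subgroup and
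$K=L/A$. Let $F$ be free of rank $m$, and fix $F\onto H/A$. Any epimorphism
$F\onto L$ compatible with the maps to $K$ must factor through $H/A$, since
otherwise the two maps together would send $F$ onto $H$. This gives the following.

\medskip
\noindent\textbf{Principle:} \emph{A group that is not $m$-generated has, for
some $L$, at least as many epimorphisms onto each fibre power of $L$ as the free
group of rank $m$ has over a fixed map to $K$.}
\medskip

So we never need to know the structure of $H$, or the point at which the fibre
powers of $L$ stop being $m$-generated. We only have to count epimorphisms from a
free group. We do this one coordinate at a time, and we can afford to lose a
bounded power of $|A|$ at each step, which is why crude arguments suffice.
Finally, we attach to $L$ an integer weight $r$ such that every quantity in the
proof is bounded by a power of $r$, whether or not $A$ is abelian. The theorem
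then follows from one sum of the form $\sum_r r^{-e}$.

Several ingredients are borrowed. Minimal quotients and fibre powers are used in
the study of $d(H)$ in \cite{DVL98}. From \cite{PS} we take the idea of testing
the moments on these powers, with an exponent below the critical one, and of
counting the groups $L$ by their generating tuples. Our Lemma
\ref{lem:multiplier} is a condensed form of \cite[Lemma 4.2 and Proposition
4.3]{PS}. The reduction to simple groups in Lemma \ref{lem:cocycles} goes back to
Aschbacher--Guralnick \cite{AG}. Section \ref{sec:nonabelian} follows the usual
analysis of supplements to a nonabelian minimal normal subgroup \cite{AS}; much
sharper counts of generating lifts, with much harder proofs, are in
\cite{LMo,DL,HQ}.

\subsection{Further results}

The same inequality gives the Gaussian tail bound of \cite[Corollary 4.7]{PS},
with the same leading constant (Corollary \ref{cor:tail}). Independently of the
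rest, we also give a proof in a few lines of the statement on finite groups from
which Nikolov's conjecture is deduced in \cite{PS} (Proposition
\ref{prop:perfect}).

\subsection{Layout of the paper}

Section \ref{sec:witnesses} proves the principle above, and Section
\ref{sec:lifts} counts epimorphisms from the free group. Theorem \ref{thm:main}
is proved in Section \ref{sec:estimates}. Section \ref{sec:perfect} concerns
perfect groups.

\section{Witnesses}\label{sec:witnesses}

Throughout, $F$ is the abstract free group of rank $m\geq1$, and
``$m$-generated'' means generated by at most $m$ elements. For a finite group $N$
we put $N^\vee=\Hom(N,\Q/\Z)$.

\begin{definition}
A \emph{monolith} is a finite group $L$ with a minimal normal subgroup $A$ of one
of the following two types, where $K=L/A$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $A$ is abelian and $L=A\rtimes K$, with $K$ acting faithfully. Then
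$\End_K(A)$ is a finite field $\F_q$, and we put $b=\dim_{\F_q}A$.
\item $A$ is nonabelian and $C_L(A)=1$, so that $A\leq L\leq\Aut(A)$. We put
$b=|A|$.
\end{enumerate}
The \emph{weight} of $L$ is $r=|A|^b$. Its \emph{fibre powers}, or crown powers,
are $L_0=K$ and $L_{j+1}=L_j\times_KL$.
\end{definition}

In both types $C_L(A)\leq A$, so $A$ is the only minimal normal subgroup, and $L$
determines $A,K,b,r$. We have $K\leq\GL_b(q)$ in type (A) and $L\leq\Sym(A)$ in
type (B). Hence $|K|\leq r$, and
\begin{equation}\label{eq:order}
|L_j|=|K|\,|A|^j\leq r^{c+1}\qquad(0\leq j\leq cb).
\end{equation}

Let $\rho:F\onto K$ be an epimorphism, and let $X$ be a group equipped with an
epimorphism to $K$. A \emph{lift} of $\rho$ to $X$ is a homomorphism $F\to X$
whose composite with $X\to K$ is $\rho$. We write $\Sur_\rho(F,X)$ for the set of
surjective lifts. There are $|A|^m$ lifts to $L$.

\begin{lemma}\label{lem:pair}
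Let $\psi\in\Sur_\rho(F,X)$, and let $\phi$ be a lift of $\rho$ to $L$. Then
$\phi(\ker\psi)\leq A$. If equality holds, then $(\psi,\phi):F\to X\times_KL$ is
surjective.
\end{lemma}

\begin{proof}
The inclusion holds because $\ker\psi\leq\ker\rho$. In case of equality, the
image of $(\psi,\phi)$ maps onto $X$ and contains the kernel $1\times A$ of
$X\times_KL\to X$.
\end{proof}

By compactness of $\Gp^m$, a profinite group $\Gp$ is topologically $m$-generated
if and only if all its finite continuous quotients are $m$-generated. In a decent
space, therefore,
\begin{equation}\label{eq:Em}
E_m:=\{\Gp:d(\Gp)>m\}=\bigcup_{d(H)>m}\{\Gp:\nu_H(\Gp)>0\}
\end{equation}
is a countable union of measurable sets.

\begin{proposition}\label{prop:transfer}
If $d(\Gp)>m$, then there are a monolith $L$ and an epimorphism $\rho:F\onto K$
such that
$$
\nu_{L_s}(\Gp)\geq|\Sur_\rho(F,L_s)|\qquad\text{for every }s\geq1.
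$$
\end{proposition}

\begin{proof}
Let $H$ be a finite continuous quotient of $\Gp$ of least order with $d(H)>m$.
Let $A$ be any minimal normal subgroup of $H$, and choose $\psi:F\onto H/A$.

If $A$ is nonabelian, put $C=C_H(A)$. If $A$ is abelian, let $U$ be generated by
preimages of $m$ generators of $H/A$. Then $UA=H$ and $U\neq H$, so $U\cap A$ is
normal in $H$ and proper in $A$, hence trivial; we put $C=C_U(A)$. In both cases
$C$ is normal in $H$, $C\cap A=1$, and $L=H/C$ is a monolith with minimal normal
subgroup $AC/C\cong A$. With $K=H/AC$, the natural map
$$
H\longrightarrow H/A\times_KL
$$
is injective, and hence bijective by comparing orders. Let $\rho$ be the
composite of $\psi$ with $H/A\onto K$.

For $\phi\in\Sur_\rho(F,L)$, the group $\phi(\ker\psi)$ is normal in $L$, so it
is $1$ or $A$. If it were $A$, Lemma \ref{lem:pair} would give an epimorphism
$F\onto H$, contrary to $d(H)>m$. Thus $\phi$ factors through $\psi$. Applying
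this to each of the $s$ coordinates, we see that every element of
$\Sur_\rho(F,L_s)$ factors through $\psi$. This gives $|\Sur_\rho(F,L_s)|$
distinct epimorphisms from $H/A$, and hence from $\Gp$, onto $L_s$.
\end{proof}

\section{Counting lifts}\label{sec:lifts}

\begin{proposition}\label{prop:lifts}
Let $m\geq16$ and $1\leq c\leq m-9$ be integers. For every monolith $L$ and every
$\rho:F\onto K$,
$$
|\Sur_\rho(F,L_{cb})|\geq r^{c(m-4)}.
$$
In particular, $L$ is $m$-generated.
\end{proposition}

Fix $0\leq j<cb$ and $\psi\in\Sur_\rho(F,L_j)$, and put $R=\ker\psi$. We shall
show that
\begin{equation}\label{eq:step}
\text{at least $|A|^{m-4}$ lifts $\phi$ of $\rho$ to $L$ satisfy $\phi(R)=A$.}
\end{equation}
By Lemma \ref{lem:pair}, this gives
$|\Sur_\rho(F,L_{j+1})|\geq|A|^{m-4}|\Sur_\rho(F,L_j)|$. Since
$\Sur_\rho(F,L_0)=\{\rho\}$, the proposition follows.

\subsection{Abelian type}

\begin{lemma}\label{lem:cocycles}
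Let $L$ be of type \textup{(A)}, and let $W$ be $A$ or $A^\vee$. Then
$|Z^1(L_j,W)|\leq|A|^{3+j/b}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
A cocycle on $L_j=A^j\rtimes K$ is determined by its restrictions to $K$ and to
$A^j$. The second restriction lies in $\Hom_K(A^j,W)$, which has order at most
$q^j=|A|^{j/b}$ by Schur's lemma. It remains to show that
$|H^1(K,W)|\leq|W|^2$, and we may assume $K\neq1$.

Let $N$ be a minimal normal subgroup of $K$. As $W$ is faithful and irreducible,
$W^N=0$, so $H^1(K,W)$ embeds in $H^1(N,W)$ by inflation--restriction. By
Clifford's theorem, $W$ is a direct sum of nontrivial irreducible $N$-modules
$W_i$. For each $i$, some simple direct factor $S$ of $N$, possibly cyclic, acts
nontrivially on $W_i$. Then $W_i^S=0$, so $H^1(N,W_i)$ embeds in $H^1(S,W_i)$. By
\ref{S1} there are at most $|W_i|^3$ cocycles $S\to W_i$, and exactly $|W_i|$ of
them are coboundaries. Thus $|H^1(N,W_i)|\leq|W_i|^2$, and we multiply over $i$.
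\end{proof}

\begin{proof}[Proof of \eqref{eq:step} in type \textup{(A)}]
The group $\phi(R)$ is normalized by $\phi(F)$, so it is a $K$-submodule of $A$,
and equals $1$ or $A$. The lifts with $\phi(R)=1$ correspond to homomorphisms
$L_j\to A\rtimes K$ over $K$, that is, to elements of $Z^1(L_j,A)$. They number
at most $|A|^{c+3}\leq|A|^{m-1}$, which leaves at least $|A|^{m-1}$ lifts.
\end{proof}

\subsection{Nonabelian type}\label{sec:nonabelian}

We recall two classical lemmas. \emph{Gasch\"utz's lemma} \cite{Gaschutz} says
that if $T\onto Q$ is an epimorphism of finite groups and $d(T)\leq k$, then
every generating $k$-tuple of $Q$ lifts to a generating $k$-tuple of $T$.
\emph{Scott's lemma} \cite[p.~328]{Scott} says that a subgroup of a product
$S_1\times\cdots\times S_n$ of nonabelian simple groups which projects onto every
factor has the form $\prod_BD_B$. Here $B$ runs over the blocks of a partition of
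$\{1,\ldots,n\}$, and $D_B\leq\prod_{i\in B}S_i$ is a diagonal: it projects
isomorphically onto each $S_i$ with $i\in B$.

\begin{proof}[Proof of \eqref{eq:step} in type \textup{(B)}]
Write $A=S_1\times\cdots\times S_n$ with simple factors isomorphic to $S=S_1$,
and identify $S$ with $\Inn(S)$. Through $\rho$, the group $F$ permutes the
factors transitively. The stabilizer $E$ of $S$ is free of rank $n(m-1)+1$, by
Schreier's formula. Each lift $\phi$ gives a homomorphism
$$
\phi_1:E\to\Aut(S),\qquad\phi_1(x)=\phi(x)|_S,
$$
and all the $\phi_1$ lift the same homomorphism $\rho_1:E\to\Out(S)$. Call $\phi$
\emph{full} if $\phi_1(E)\supseteq S$.

\smallskip
\emph{Step 1: every lift of $\rho_1$ to $\Aut(S)$ equals $\phi_1$ for exactly
$|S|^{n-1}$ lifts $\phi$.}
Choose $t_i\in F$ carrying $S$ to $S_i$, with $t_1=1$. If $x\in F$ carries $S_i$
to $S_k$, then
$$
\phi(x)\circ\phi(t_i)|_S=\phi(t_k)|_S\circ\phi_1(t_k^{-1}xt_i).
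$$
So $\phi$ is determined by $\phi_1$ and the isomorphisms $\phi(t_i)|_S:S\to S_i$
for $i\geq2$. Each of these is prescribed by $\rho$ up to an inner automorphism.
Hence the fibres of $\phi\mapsto\phi_1$ have size at most $|S|^{n-1}$. Since
$\rho$ has $|S|^{nm}$ lifts and $\rho_1$ has $|S|^{nm-(n-1)}$, equality holds for
every fibre.

\smallskip
\emph{Step 2: at least $|A|^{m-3}$ lifts are full.}
Take three members of a basis of $E$, and let $T\leq\Aut(S)$ be the preimage of
the subgroup generated by their images under $\rho_1$. By \ref{S1} and
Gasch\"utz's lemma, these three images lift to generators of $T$. The other basis
elements may be lifted arbitrarily. So a proportion at least
$|S|^{-3}\geq|A|^{-3}$ of the lifts of $\rho_1$ have image containing $S$, and we
apply Step 1.

\smallskip
\emph{Step 3: at most $|A|^{m-4}$ full lifts have $\phi(R)=1$.}
For such a lift, $\phi_1$ factors through $Y=E/R$, which embeds in $L_j$. Fix a
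chief series of $Y$. Let $Y_1$ be its smallest term not killed by $\phi_1$, and
let $Y_2<Y_1$ be the next term. Then $\phi_1$ maps $Y_1/Y_2$ isomorphically onto
a minimal normal subgroup of $\phi_1(Y)$, which can only be $S$. This isomorphism
determines $\phi_1$, because it transports conjugation by $y\in Y$ to the
automorphism $\phi_1(y)$ of $S$. By \eqref{eq:order}, the number of factors in
the series is at most
$$
\log_2|L_j|\leq(c+1)\,|A|\log_2|A|\leq|A|^{c+2}.
$$
Each factor has at most $|S|^3$ isomorphisms onto $S$. By Step 1, the number of
lifts in question is at most
$|S|^{n-1}|S|^3|A|^{c+2}\leq|A|^{c+5}\leq|A|^{m-4}$.

\smallskip
\emph{Step 4: at most $|A|^{m-4}$ full lifts have $1\neq\phi(R)\neq A$.}
The group $D=\phi(R)$ is normalized by $\phi(F)$. Its projection to $S$ is
therefore normalized by $\phi_1(E)\supseteq S$, and it is nontrivial by
transitivity. Thus $D$ projects onto $S$, and likewise onto every $S_i$. Write
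$D=\prod_BD_B$ by Scott's lemma. The partition is $F$-invariant, so it is
determined by the block containing $1$, and its blocks have a common size. This
size is at least $2$, since $D\neq A$. Hence $|D|\leq|A|^{1/2}$, and there are at
most $2^n|\Aut(S)|^n\leq|A|^4$ possibilities for $D$.

As $Z(S)=1$, a diagonal is its own normalizer in $\prod_{i\in B}S_i$, so
$N_A(D)=D$. Each coset of $A$ in $L$ thus has at most $|D|$ elements normalizing
$D$, and at most $|D|^m$ lifts have image normalizing a given $D$. The total is
at most $|A|^{4+m/2}\leq|A|^{m-4}$.

\smallskip
At least $|A|^{m-3}-2|A|^{m-4}\geq|A|^{m-4}$ full lifts remain, and they satisfy
$\phi(R)=A$.
\end{proof}

\section{Estimates}\label{sec:estimates}

\begin{lemma}\label{lem:count}
Up to isomorphism, at most $r^{m+1}$ monoliths of weight $r$ are $m$-generated.
\end{lemma}

\begin{proof}
In type (A) we have $r=q^{b^2}$, which allows at most $\log_2r\leq r-1$ pairs
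$(q,b)$. For each pair, $L$ is determined by an $m$-generated subgroup $K$ of
$\GL_b(q)$. In type (B), $r$ determines $|A|$, and $L$ is an $m$-generated
subgroup of the symmetric group of degree $|A|$. Each of these ambient groups has
order at most $r$, and so has at most $r^m$ such subgroups.
\end{proof}

\begin{lemma}\label{lem:multiplier}
If $L$ is an $m$-generated monolith and $c\geq1$ is an integer, then
$h(L_{cb})\leq r^{\,m+1+4c+c^2/2}$.
\end{lemma}

\begin{proof}
We claim that for every minimal normal subgroup $N$ of a finite group $X$,
\begin{equation}\label{eq:LHS}
h(X)\leq h(X/N)\cdot|N|\cdot|Z^1(X/N,N^\vee)|.
\end{equation}
The Lyndon--Hochschild--Serre spectral sequence bounds $h(X)$ by the product of
the orders of $H_2(X/N,\Z)$, $H_2(N,\Z)_X$ and $H_1(X/N,N^{\mathrm{ab}})$. The
last group is dual to $H^1(X/N,N^\vee)$, so we need only check that
$|H_2(N,\Z)_X|\leq|N|$. If $N=S^n$ is nonabelian, then $h(N)=h(S)^n\leq|N|$ by
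\ref{S2}. If $N$ is abelian, then $H_2(N,\Z)_X=(\wedge^2N)_X$ is dual to the
group of invariant alternating pairings $\beta:N\times N\to\Q/\Z$. A fixed
nonzero $v\in N$ generates $N$ as a module, so $\beta$ is determined by
$\beta(v,\cdot)\in N^\vee$. This proves \eqref{eq:LHS}.

If $X/N$ is $m$-generated, the last factor in \eqref{eq:LHS} is at most $|N|^m$.
Induction along a chief series therefore gives $h(K)\leq|K|^{m+1}\leq r^{m+1}$.
Next apply \eqref{eq:LHS} to $L_{j+1}\onto L_j$, whose kernel $1\times A$ is
minimal normal. We obtain $h(L_{j+1})\leq h(L_j)\,|A|^{4+j/b}$, by Lemma
\ref{lem:cocycles} in type (A) and because $A^\vee=0$ in type (B). To conclude,
note that $\sum_{j=0}^{cb-1}(4+j/b)\leq b(4c+c^2/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m\geq16$ and $1\leq c\leq m-9$ be integers. By Propositions
\ref{prop:transfer} and \ref{prop:lifts}, every $\Gp\in E_m$ satisfies
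$\nu_{L_{cb}}(\Gp)\geq r^{c(m-4)}$ for some $m$-generated monolith $L$. For a
fixed $L$, Markov's inequality, together with \eqref{eq:decent},
\eqref{eq:order} and Lemma \ref{lem:multiplier}, bounds the probability of this
event by
$$
M\,r^{\,\alpha(c+1)+\delta(m+1+4c+c^2/2)-c(m-4)}.
$$
Summing over $L$ with Lemma \ref{lem:count} gives
\begin{equation}\label{eq:final}
\mu(E_m)\leq M\sum_{r\geq2}r^{-e},\qquad
e=c(m-4)-(m+1)-\alpha(c+1)-\delta\Bigl(m+1+4c+\frac{c^2}2\Bigr).
\end{equation}
Fix an integer $c>1+\delta$ and let $m\to\infty$. Then
$e=(c-1-\delta)m+O(1)\to\infty$, so $\mu(E_m)\to0$. The set
$\{\Gp:d(\Gp)<\infty\}$ is the complement of $\bigcap_mE_m$. It is measurable by
\eqref{eq:Em}, and it has measure $1$.
\end{proof}

\begin{corollary}\label{cor:tail}
Put $\kappa=1-\delta/2$ if $\delta\leq1$, and $\kappa=1/(2\delta)$ if $\delta>1$.
Then, as $m\to\infty$,
$$
\mu(E_m)\leq M\,2^{-\kappa m^2+O_{\alpha,\delta}(m)}.
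$$
\end{corollary}

\begin{proof}
In \eqref{eq:final} we have $e=cm-\delta c^2/2+O_{\alpha,\delta}(m)$, and the sum
is at most $3\cdot2^{-e}$ once $e\geq2$. Take $c=m-9$ if $\delta\leq1$, and
$c=\lfloor m/\delta\rfloor$ if $\delta>1$.
\end{proof}

\begin{remark}\label{rem:cfsg}
Let $\Gp$ be the product of one copy of each nonabelian finite simple group $S$
with $|\Out(S)|\leq|S|$. Then $\nu_H(\Gp)=0$ unless $H$ is a finite subproduct,
in which case $\nu_H(\Gp)=|\Aut(H)|\leq|H|^2$. The point mass at $\Gp$ is
therefore decent. So Theorem \ref{thm:main} itself implies a uniform bound on
$d(S)$ for these simple groups.
\end{remark}

\section{Perfect covers}\label{sec:perfect}

The universal $d$-generated perfect profinite group of \cite[Theorem 1.4]{PS} is
built as an inverse limit from the following statement. It is proved there by
induction along a chief series, with separate central and noncentral cases. The
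use of Gasch\"utz's lemma below is taken from the noncentral case; a minimal
choice removes both the induction and the case distinction.

\begin{proposition}[{\cite[Proposition 7.6]{PS}}]\label{prop:perfect}
Any two finite perfect $d$-generated groups $P_1,P_2$ are quotients of a single
finite perfect $d$-generated group.
\end{proposition}

\begin{proof}
Let $C\leq P_1\times P_2$ be minimal among the subgroups that project onto both
factors. Since $[C,C]$ also projects onto both, $C$ is perfect. By Goursat's
lemma, $C=P_1\times_QP_2$ for a common quotient $Q$. By Gasch\"utz's lemma, a
generating $d$-tuple of $Q$ lifts to generating tuples $(x_i)$ of $P_1$ and
$(y_i)$ of $P_2$. The $d$ pairs $(x_i,y_i)$ lie in $C$ and generate a subgroup
that projects onto both factors. By minimality they generate $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. Guralnick, \emph{Some applications of the first
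cohomology group}, J. Algebra \textbf{90} (1984), 446--460.

\bibitem{AS} M. Aschbacher and L. Scott, \emph{Maximal subgroups of finite
groups}, J. Algebra \textbf{92} (1985), 44--80.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DVL95} F. Dalla Volta and A. Lucchini, \emph{Generation of almost simple
groups}, J. Algebra \textbf{178} (1995), 194--223.

\bibitem{DVL98} F. Dalla Volta and A. Lucchini, \emph{Finite groups that need more
generators than any proper quotient}, J. Austral. Math. Soc. Ser. A \textbf{64}
(1998), 82--91.

\bibitem{DL} E. Detomi and A. Lucchini, \emph{Probabilistic generation of finite
groups with a unique minimal normal subgroup}, J. London Math. Soc. \textbf{87}
(2013), 689--706.

\bibitem{Gaschutz} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann
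gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{GH} R. Guralnick and C. Hoffman, \emph{The first cohomology group and
generation of simple groups}, in: Groups and Geometries (Siena, 1996),
Birkh\"auser, 1998, 81--89.

\bibitem{HQ} S. Harper and M. Quick, \emph{The probability of generating finite
and profinite groups}, arXiv:2601.16650.

\bibitem{LW} Y. Liu and M. M. Wood, \emph{The free group on $n$ generators modulo
$n+u$ random relations as $n$ goes to infinity}, J. Reine Angew. Math.
\textbf{762} (2020), 123--166.

\bibitem{LMe} A. Lucchini and F. Menegazzo, \emph{Generators for finite groups
with a unique minimal normal subgroup}, Rend. Sem. Mat. Univ. Padova \textbf{98}
(1997), 173--191.

\bibitem{LMo} A. Lucchini and F. Morini, \emph{The probability of generating
finite groups with a unique minimal normal subgroup}, Pacific J. Math.
\textbf{203} (2002), 429--440.

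\bibitem{LT} A. Lucchini and D. Thakkar, \emph{The minimum generating set
problem}, J. Algebra \textbf{640} (2024), 117--128.

\bibitem{PS} C. Pagano and M. Shusterman, \emph{High rank and multiplicity in
random and perfect profinite groups}, arXiv:2609.30200.

\bibitem{SW} W. Sawin and M. M. Wood, \emph{Finite quotients of $3$-manifold
groups}, Invent. Math. \textbf{237} (2024), 349--440.

\bibitem{Scott} L. L. Scott, \emph{Representations in characteristic $p$}, in: The
Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. \textbf{37},
Amer. Math. Soc., 1980, 319--331.

\bibitem{SZ} M. Shusterman and G. Zimmerman, \emph{Properties of the Sawin--Wood
model for unramified Galois groups of global fields}, arXiv:2611.33073.

\end{thebibliography}

\end{document}
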